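\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}
\title[A short proof that one quarantine is best]{A short proof that one
contiguous quarantine minimizes the final size of an epidemic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Feng, Iyer and Li proved that if transmission in an SIR epidemic can be
  lowered for a prescribed total time, then the final size is smallest when
  this time is spent in one block, whose position is given by an integral
  condition. We give a short, self-contained proof. We compare two schedules at
  the moments when they have used equal amounts of quarantine, and apply the
  inequality $e^{-z}\geq 1-z$. This one comparison yields existence, uniqueness
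  and the characterization of the optimal schedule.
\end{abstract}
\maketitle

\section{Introduction}

The SIR model~\cite{KM} divides a population into susceptible, infectious and
removed fractions $S$, $I$ and $R$, which obey
\begin{equation}\label{e:SIR}
  \partial_t S=-\beta SI\,,\qquad
  \partial_t I=\beta SI-\gamma I\,,\qquad
  \partial_t R=\gamma I\,.
\end{equation}
The recovery rate $\gamma>0$ is a constant. The transmission rate $\beta$ equals
$\beta_n$ in normal times, and drops to $\beta_q\in(0,\beta_n)$ during a
quarantine. If a fixed proportion of cases are fatal, then the death toll is
proportional to the final size $R(\infty)$. Feng, Iyer and Li~\cite{FIL} posed
and answered the following question.
\begin{quote}\itshape
  We can afford $T$ days of quarantine, and may divide them as we please. Which
  days give the smallest final size?
\end{quote}

Fix $T>0$ and $I_0\in(0,1)$, and write $S_0=1-I_0$. Let $\mathcal T$ consist of
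the finite unions of intervals in $[0,\infty)$ whose total length is~$T$. We
identify sets that differ by finitely many points, so each $\tau\in\mathcal T$
is a disjoint union of closed intervals of positive length. Let
$(S^\tau,I^\tau,R^\tau)$ solve~\eqref{e:SIR} with initial data $(S_0,I_0,0)$,
where $\beta=\beta_q$ on $\tau$ and $\beta=\beta_n$ off~$\tau$. The superscript
$\emptyset$ refers to the epidemic with no quarantine. In all cases $S^\tau$ and
$I^\tau$ are positive, $S^\tau$ is strictly decreasing, and
$S^\tau+I^\tau+R^\tau=1$. Finally, for $t_0\geq0$ put
\begin{equation}\label{e:Q}
  Q(t_0)=\int_\sigma\frac{\gamma-\beta_nS^\sigma}{I^\sigma}\,dt\,,
  \qquad\text{where }\sigma=[t_0,t_0+T]\,.
\end{equation}

\begin{theorem}[Feng, Iyer and Li]\label{t:main}
  The function $\tau\mapsto R^\tau(\infty)$ has exactly one minimizer
  in~$\mathcal T$. This minimizer is a single interval, determined as follows.
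  \begin{enumerate}
    \item If $Q(0)\geq0$, it is $[0,T]$.
    \item If $Q(0)<0$, it is the only interval $\tau\in\mathcal T$ for which
      \begin{equation}\label{e:cond}
        \int_\tau\frac{\gamma-\beta_nS^\tau}{I^\tau}\,dt=0\,.
      \end{equation}
  \end{enumerate}
  The first alternative occurs whenever $\beta_n\leq\gamma$. When
  $\beta_n>\gamma$, there is an $\epsilon_0>0$ such that the second alternative
  occurs for every $I_0\in(0,\epsilon_0)$.
\end{theorem}

\begin{remark*}
  One may take
  \begin{equation}\label{e:eps}
    \epsilon_0=\frac{1-\gamma/\beta_n}{1+\beta_qTM}\,,
    \qquad\text{where }M=\max\bigl\{1,e^{(\beta_q-\gamma)T}\bigr\}\,.
  \end{equation}
\end{remark*}

This statement contains Theorem~1.1 of~\cite{FIL}. It also records that the
minimizer is unique, and that the sign of $Q(0)$ decides between the two
alternatives. For quarantines confined to a single window of length $T$, these
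two facts are due to Bliman and Duprez~\cite{BD}.

Our contribution is the proof, whose idea is as follows. Minimizing
$R^\tau(\infty)$ amounts to maximizing the integral of $I^\tau$ over~$\tau$. So
we stop the clock whenever the quarantine is lifted. On this clock every
schedule runs over the same interval $[0,T]$, and a schedule enters the
equations only through the amount of infection accumulated outside quarantine.
That amount is a nondecreasing function, and it is constant for a single
interval. Since $I$ is a concave function of the amounts accumulated inside and
outside quarantine, a tangent plane inequality compares any schedule directly
with the interval named in the theorem.

\subsection*{Discussion and further questions}
The proof in~\cite{FIL} first finds a minimizer among unions of at most $m$
intervals, using compactness and a uniform bound on the time to herd immunity.
It then carries out two perturbation expansions, one for shifting an interval
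and one for changing the state at which an interval begins. These show that a
minimizer has fewer than $m$ components, and the argument is iterated. None of
these steps is needed here, and neither is the maximum principle.

Several other works reach related conclusions. Ketcheson~\cite{K} and Bliman,
Duprez, Privat and Vauchelet~\cite{BDPV} use optimal control theory to treat
interventions in a prescribed time window, and Balderrama et al.~\cite{BPPVS}
add a limit on the amount of strict quarantine. Building on~\cite{BDPV}, Bliman
and Duprez~\cite{BD} let the window slide. Britton and Leskel\"a~\cite{BL} allow
quarantines of variable strength under an $L^1$ budget; their proof reduces this
problem by approximation to the results of~\cite{FIL,BD}. Bliman and
Rapaport~\cite{BR} also show that a single interval is optimal under an $L^1$
budget. (We know~\cite{BR} only from its abstract, and so have not compared its
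argument with ours.)

The individual tools we use are old. The representation~\eqref{e:rep} below goes
back to Kermack and McKendrick~\cite{KM}. Lemma~\ref{l:size} is a form of the
reduction to a finite horizon used in~\cite{FIL,K,BDPV,BD}. The function $Q$ and
the estimate for small $I_0$ come from~\cite{FIL}. Integrating a tangent plane
inequality against an adjoint variable is the method of Mangasarian's
sufficiency theorem~\cite{M}, and the sign argument in~\eqref{e:sign} is
familiar from Chebyshev's integral inequality. What we believe to be new is the
observation that the scheduling problem becomes concave on the quarantine clock,
and the resulting proof of Lemma~\ref{l:compare}.

The argument relies on $I$ being an explicit function of two accumulated
quantities. We do not know whether it has a useful analog for the heterogeneous
or spatial models discussed in~\cite{FIL}.

\subsection*{Plan of this paper}
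Section~\ref{s:thm} deduces Theorem~\ref{t:main} from two lemmas, and
Section~\ref{s:lemmas} proves them. Section~\ref{s:variable}, which is not
needed for the theorem, shows that the same comparison handles quarantines of
variable strength.

\section{Proof of Theorem~\ref{t:main}}\label{s:thm}

The first lemma replaces the final size by the quantity
\begin{equation*}
  J(\tau)=\int_\tau I^\tau\,dt\,.
\end{equation*}

\begin{lemma}\label{l:size}
  For every $\tau\in\mathcal T\cup\{\emptyset\}$ we have
  $S^\tau(\infty)<\gamma/\beta_n$. Moreover, if $\sigma,\tau\in\mathcal T$ and
  $J(\tau)<J(\sigma)$, then $R^\tau(\infty)>R^\sigma(\infty)$.
\end{lemma}

The second lemma compares one interval with all other schedules at once.

\begin{lemma}\label{l:compare}
  Let $\sigma=[t_0,t_0+T]$. Suppose either that $Q(t_0)=0$, or that $t_0=0$ and
  $Q(0)\geq0$. Then $J(\tau)<J(\sigma)$ for every $\tau\in\mathcal T$ other
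  than~$\sigma$.
\end{lemma}

Granting these, we only have to find a suitable~$t_0$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
  By the two lemmas, any interval satisfying the hypothesis of
  Lemma~\ref{l:compare} is the unique minimizer of $R^\tau(\infty)$. This
  proves~(1), and shows that at most one interval satisfies~\eqref{e:cond}.

  On $\sigma=[t_0,t_0+T]$, the pair $(S^\sigma,I^\sigma)$ solves the system with
  constant rate $\beta_q$, starting from $(S^\emptyset(t_0),I^\emptyset(t_0))$.
  Hence $Q$ is continuous. Also $Q(t_0)>0$ as soon as
  $S^\emptyset(t_0)\leq\gamma/\beta_n$, and by Lemma~\ref{l:size} this holds for
  all large~$t_0$. So if $Q(0)<0$, then $Q$ has a zero, which proves~(2).

  If $\beta_n\leq\gamma$, then $S_0<\gamma/\beta_n$, and so $Q(0)>0$. If
  $\beta_n>\gamma$, let $\sigma=[0,T]$ and let $\epsilon_0$ and $M$ be as
  in~\eqref{e:eps}. On $\sigma$ we have
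  $\partial_tI^\sigma\leq(\beta_q-\gamma)I^\sigma$, whence $I^\sigma\leq MI_0$
  and $\partial_tS^\sigma\geq-\beta_qMI_0$. For $I_0<\epsilon_0$ this gives
  \begin{equation*}
    S^\sigma\geq1-I_0-\beta_qTMI_0>\frac{\gamma}{\beta_n}
    \qquad\text{on }\sigma\,,
  \end{equation*}
  and therefore $Q(0)<0$.
\end{proof}

\section{Proof of Lemmas}\label{s:lemmas}

Split the accumulated infection into its parts inside and outside quarantine:
\begin{equation*}
  A^\tau(t)=\int_{[0,t]\cap\tau}I^\tau\,,\qquad
  B^\tau(t)=\int_{[0,t]\setminus\tau}I^\tau\,.
\end{equation*}
Integrating the equations for $\log S^\tau$ and $R^\tau$ gives
\begin{equation}\label{e:rep}
  S^\tau=S_0\,e^{-\beta_qA^\tau-\beta_nB^\tau}\,,\qquad
  I^\tau=1-S^\tau-\gamma(A^\tau+B^\tau)\,.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l:size}]
  The function $I^\tau=1-S^\tau-R^\tau$ has a limit at infinity, because
  $S^\tau$ and $R^\tau$ are monotone and bounded. This limit is $0$, because
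  $\gamma\int_0^\infty I^\tau=R^\tau(\infty)\leq1$. Put $x=S^\tau(\infty)$, so
  that $R^\tau(\infty)=1-x$. If $x\geq\gamma/\beta_n$, then $I^\tau$ would be
  nondecreasing after the last quarantine, and could not tend to~$0$. Thus
  $x<\gamma/\beta_n$.

  Let $t\to\infty$ in~\eqref{e:rep}. Since $A^\tau(\infty)=J(\tau)$ and
  $A^\tau(\infty)+B^\tau(\infty)=(1-x)/\gamma$, we find that $x>0$ and
  \begin{equation*}
    (\beta_n-\beta_q)\,J(\tau)=\log\frac{x}{S_0}+\frac{\beta_n}{\gamma}(1-x)\,.
  \end{equation*}
  The right side is strictly increasing in $x$ on $(0,\gamma/\beta_n)$. So a
  smaller $J(\tau)$ means a smaller $x$, and hence a larger $R^\tau(\infty)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:compare}]
  For $s\in[0,T]$, let $\theta(s)$ be the first point $t\in\tau$ at which
  $\tau\cap[0,t]$ has length~$s$. Thus $\theta$ runs through $\tau$ at unit
  speed and jumps over its gaps. Write $S,I,A,B$ for the values of
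  $S^\tau,I^\tau,A^\tau,B^\tau$ at time $\theta(s)$, and
  $\bar S,\bar I,\bar A,\bar B$ for the values of
  $S^\sigma,I^\sigma,A^\sigma,B^\sigma$ at time $t_0+s$. We regard all of these
  as functions of $s$, and set
  \begin{equation*}
    a=A-\bar A\,,\qquad b=B-\bar B\,,\qquad
    q=\frac{\gamma-\beta_n\bar S}{\bar I}\,.
  \end{equation*}
  Since $A^\tau$ does not change across a gap, $a$ is continuous and piecewise
  $C^1$, with
  \begin{equation*}
    a(0)=0\,,\qquad a'=I-\bar I\,,\qquad a(T)=J(\tau)-J(\sigma)\,.
  \end{equation*}
  Since $\bar B$ is constant, $b$ is nondecreasing. If $t_0=0$, then $\bar B=0$
  and so $b\geq0$.

  By~\eqref{e:rep} and the inequality $e^{-z}\geq1-z$,
  \begin{equation*}
    a'=\bar S\bigl(1-e^{-\beta_qa-\beta_nb}\bigr)-\gamma(a+b)
      \leq(\beta_q\bar S-\gamma)\,a+(\beta_n\bar S-\gamma)\,b\,.
  \end{equation*}
  As $\bar I'=(\beta_q\bar S-\gamma)\bar I$, this says
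  \begin{equation}\label{e:key}
    \Bigl(\frac{a}{\bar I}\Bigr)'\leq-q\,b\,,
    \qquad\text{with strict inequality wherever }S\neq\bar S\,.
  \end{equation}

  Because $\bar S$ is decreasing, there is an $s_*\in[0,T]$ such that $q\leq0$
  on $(0,s_*)$ and $q\geq0$ on $(s_*,T)$. Because $b$ is nondecreasing, we then
  have $q\,(b-b(s_*))\geq0$ on $(0,T)$. Hence
  \begin{equation}\label{e:sign}
    \int_0^Tq\,b\,ds\geq b(s_*)\int_0^Tq\,ds=b(s_*)\,Q(t_0)\geq0\,,
  \end{equation}
  where the last inequality holds under either hypothesis of the lemma.
  Integrating~\eqref{e:key} now gives $a(T)\leq0$, that is,
  $J(\tau)\leq J(\sigma)$.

  The inequality is strict if $S\neq\bar S$ on some interval of positive length,
  and this is so whenever $\tau\neq\sigma$. Indeed, if $\tau$ has a gap, then
  $S$ has a jump in $(0,T)$ while $\bar S$ is continuous. Otherwise
  $\tau=[t_1,t_1+T]$ with $t_1\neq t_0$. In that case both functions are
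  continuous, and $S(0)=S^\emptyset(t_1)\neq S^\emptyset(t_0)=\bar S(0)$.
\end{proof}

\section{Quarantines of variable strength}\label{s:variable}

The number of components of $\tau$ played no role in~\eqref{e:key}
or~\eqref{e:sign}. The same two inequalities therefore give the optimality of a
single interval under an $L^1$ budget, a result due to~\cite{BL,BR}.

\begin{proposition}
  Let $\sigma$ be the minimizer in Theorem~\ref{t:main}. Let
  $u\colon[0,\infty)\to[0,1]$ be measurable with $\int_0^\infty u\leq T$, and
  let $(S^u,I^u,R^u)$ solve~\eqref{e:SIR} with initial data $(S_0,I_0,0)$ and
  $\beta=\beta_n-(\beta_n-\beta_q)u$. Then $R^u(\infty)>R^\sigma(\infty)$,
  unless $u=\mathbf 1_\sigma$ almost everywhere.
\end{proposition}

\begin{proof}
  Put $A^u(t)=\int_0^tuI^u$, $B^u(t)=\int_0^t(1-u)I^u$ and $J(u)=A^u(\infty)$.
  Then~\eqref{e:rep} still holds. The proof of Lemma~\ref{l:size} needs one
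  change: if $S^u(\infty)\geq\gamma/\beta_n$, then
  $\partial_t\log I^u\geq-(\beta_n-\beta_q)u$, which again prevents $I^u$ from
  tending to~$0$. So it suffices to show that $J(u)<J(\sigma)$ unless
  $u=\mathbf 1_\sigma$ almost everywhere.

  Suppose first that $\int_0^\infty u=T$. For $s\in(0,T)$ let
  $\theta(s)=\min\{t:\int_0^tu=s\}$. This map pushes Lebesgue measure on $(0,T)$
  forward to $u\,dt$, and so $A^u(\theta(s))=\int_0^sI^u(\theta(r))\,dr$. Define
  $S$, $a$ and $b$ as in the proof of Lemma~\ref{l:compare}, using one-sided
  limits at $0$ and~$T$. Then $a$ is Lipschitz, $b$ is bounded and
  nondecreasing, \eqref{e:key} holds almost everywhere, and~\eqref{e:sign} is
  unchanged. Hence $J(u)\leq J(\sigma)$.

  If equality holds, then almost everywhere $S=\bar S$, so that
  $\beta_qa+\beta_nb=0$ and $a'=-\gamma(1-\beta_q/\beta_n)\,a$. Since $a(0)=0$,
  this forces $a=b=0$. Thus $B^u\circ\theta$ is constant, which means that $u=1$
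  almost everywhere between $\theta(0+)$ and $\theta(T-)$. Outside this interval
  $u$ vanishes almost everywhere. By Lemma~\ref{l:compare}, the interval
  is~$\sigma$.

  Finally, suppose that $\int_0^\infty u=T'<T$. By the case just treated,
  $J(u)\leq J(\sigma')$ for some interval $\sigma'$ of length $T'$ (this is
  trivial if $T'=0$). Extend $\sigma'$ to the right to an interval $\sigma''$ of
  length~$T$. The solution on $\sigma'$ is unaffected, so
  $J(\sigma')<J(\sigma'')\leq J(\sigma)$.
\end{proof}

\end{document}
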